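# A one-barrier proof of the Fino–Sobajima theorem on decay of mass in exterior domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fino and Sobajima proved that the harmonically weighted mass of a nontrivial nonnegative solution of $\partial_tu-\Delta u+u^p=0$ in an exterior domain tends to zero if and only if $p\le\min\{2,1+2/N\}$. We give a short proof under the same hypotheses. One explicit barrier for the linear heat equation shows that the linear flow conserves the weighted mass and keeps it at distance $O(\sqrt t)$. The two halves of the theorem then follow from the inequalities of Hölder and Gronwall. The critical case $(N,p)=(2,2)$ needs no extra argument. As a supplement, we derive the linear asymptotics for supercritical $p$ from the same lemma.

## 1. Introduction

### 1.1. The theorem

If $N=1$, let $\Omega=(0,\infty)$. If $N\ge2$, let $\Omega\subset\mathbb R^N$ be a connected exterior domain with smooth compact boundary, placed so that $r_0:=\operatorname{dist}(0,\Omega)>0$. Let $\phi\in C(\overline\Omega)$ be positive and harmonic in $\Omega$, zero on $\partial\Omega$, and normalized by

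$$
\phi(x)=x\quad(N=1),\qquad \lim_{|x|\to\infty}\frac{\phi(x)}{\log|x|}=1\quad(N=2),\qquad \lim_{|x|\to\infty}\phi(x)=1\quad(N\ge3).
$$

Write $S(t)$ for the Dirichlet heat semigroup of $\Omega$. For $p>1$ and $0\le u_0\in L^\infty(\Omega)$, let $u\ge0$ be the global mild solution of

$$
\partial_tu-\Delta u+u^p=0,\qquad u|_{\partial\Omega}=0,\qquad u(0)=u_0 .
$$

That is,

$$
u(t)+\int_0^tS(t-s)\,u(s)^p\,ds=S(t)u_0. \tag{1}
$$

Spatial integrals are taken over $\Omega$, or over the indicated part of $\Omega$.

**Theorem 1** ([FS, Theorem 1.1]). *Let $0\le u_0\in L^\infty(\Omega)$ and $0<\int u_0\phi<\infty$. Then $M(t)=\int u(t)\phi$ decreases to a limit $M_\infty\ge 0$, and*

$$
M_\infty=0\quad\Longleftrightarrow\quad p\le\min\{2,\,1+2/N\}.
$$

### 1.2. Previous work

In the whole space, the corresponding dichotomy with exponent $1+2/N$ is due to Gmira and Véron [GV]. Fino and Karch [FK] treated fractional diffusion. For the linear theory in exterior domains, where conservation of $\int u\phi$ is well known, see [GS, DR, CGQ].

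The only previous proof of Theorem 1 that I know is that of Fino and Sobajima [FS]. It has three parts.

- **The mass identity** is proved by separate arguments for $N=1$, $N=2$ and $N\ge3$. These include a reduction to radial solutions in $\mathbb R^3$ and a logarithmic cut-off.
- **Vanishing** is proved by the test function method, using gradient estimates for $\phi$ and a family of space-time cut-offs. To reach $(N,p)=(2,2)$, the authors integrate over the cut-off scale and solve a nonlinear differential inequality in that scale, following Ikeda and Sobajima [IS].
- **Non-vanishing** is proved by comparison with a nonlinear subsolution, together with weighted decay estimates. In the plane, those estimates are taken from [GS, ISTW].

### 1.3. What is new

The contribution is the proof. Its main point is the two-sided bound (4) below, which follows from the weak maximum principle. This one bound gives both the mass identity and a tail estimate, in all dimensions and with no further moment assumption on $u_0$.

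The proof uses no derivative estimate for $\phi$, no integration by parts, no differential inequality in a scale parameter, no nonlinear comparison principle, and no refined exterior heat kernel estimate. The only information used about $u$ is (1) and $u\ge0$.

Section 2 contains the whole proof of Theorem 1. Section 3 is a supplement that reproves the second theorem of [FS], including the linear decay estimates it needs.

Some ingredients are familiar. The barrier is a weighted version of the classical Phragmén–Lindelöf barrier $|x|^2+2Nt$. Splitting the mass into a ball and a tail is a standard device in whole-space problems; compare [BK].

### 1.4. Standard facts used

Besides the weak maximum principle on bounded cylinders, we use two textbook properties of $S(t)$ (see [D, F]). Let $G_t(x)=(4\pi t)^{-N/2}e^{-|x|^2/4t}$ and $B_R=\{|x|<R\}$.

**(H1)** $S(t)$ has a symmetric kernel $k_t$ with $0\le k_t(x,y)\le G_t(x-y)$. For $N=1$, $k_t(x,y)=G_t(x-y)-G_t(x+y)$. The kernel defines $S(t)f$ for every measurable $f\ge0$, and Tonelli's theorem gives $\int g\,S(t)f=\int f\,S(t)g$ for $f,g\ge0$.

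**(H2)** If $f\in C(\overline\Omega)$ has bounded support and vanishes on $\partial\Omega$, then $S(t)f$ solves the heat equation classically, is continuous on $[0,\infty)\times\overline\Omega$, and vanishes on $\partial\Omega$. By (H1), it tends to $0$ as $|x|\to\infty$, uniformly for bounded $t$.

## 2. Proof of Theorem 1

Put $d=\max\{N,2\}$, so that the critical exponent is $1+2/d$.

### 2.1. The barrier

Define

$$
h(x)=x\quad(N=1),\qquad h(x)=A\log\frac{e|x|}{r_0}\quad(N=2),\qquad h(x)=A\quad(N\ge3).
$$

By the continuity and normalization of $\phi$, we can fix $A$ so large that $\phi\le h$ on $\overline\Omega$. In each case $\Delta h=0$ and $x\cdot\nabla h\le h$ in $\Omega$. Therefore

$$
W(t,x):=\big(|x|^2+(2N+4)t\big)\,h(x)
\qquad\text{satisfies}\qquad
(\partial_t-\Delta)W=4(h-x\cdot\nabla h)\ge0. \tag{2}
$$

**Lemma 2.** *For all $t,R>0$,*

$$
S(t)\phi=\phi
\qquad\text{and}\qquad
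S(t)\big(\phi\,\mathbf 1_{\{|x|\ge R\}}\big)\le\min\Big\{\phi,\ \frac{W(t,\cdot)}{R^2}\Big\}. \tag{3}
$$

*Proof.* By (2), $z=\phi-W/R^2$ is a subsolution of the heat equation. We have $z\le0$ on $\partial\Omega$, and also for $|x|\ge R$, because $\phi\le h$. Thus $f_R=\max\{z(0,\cdot),0\}$ is as in (H2). We claim that

$$
\phi-\frac{W(t,\cdot)}{R^2}\ \le\ S(t)f_R\ \le\ \phi. \tag{4}
$$

The left inequality is trivial for $|x|\ge R$. In $\Omega\cap B_R$ it follows from the maximum principle, since $z\le S(t)f_R$ on the parabolic boundary.

For the right inequality, apply the maximum principle to $S(t)f_R-\phi$ on $(0,T]\times(\Omega\cap B_L)$ and let $L\to\infty$. This function is nonpositive at $t=0$ and on $\partial\Omega$, and by (H2) it is at most $o(1)$ on $|x|=L$.

As $R\to\infty$, $f_R$ increases to $\phi$. So (4) and monotone convergence give $S(t)\phi=\phi$. Finally, $\phi\mathbf 1_{\{|x|\ge R\}}\le\phi-f_R$, and

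$$
S(t)(\phi-f_R)=\phi-S(t)f_R\le\min\{\phi,\ W(t,\cdot)/R^2\}
$$

by (4). ∎

### 2.2. Mass identity and tail estimate

Multiply (1) by $\phi$ and integrate. All terms are nonnegative, so Tonelli's theorem, symmetry and $S(t)\phi=\phi$ give

$$
M(t)+\int_0^tD(s)\,ds=M(0),\qquad\text{where } D(s):=\int u(s)^p\phi. \tag{5}
$$

In particular, $M$ is absolutely continuous and nonincreasing, and $D\in L^1(0,\infty)$.

Next let $f\ge0$ with $\int f\phi<\infty$. For $t\ge1$ we have $W(t,\cdot)\le t\,W(1,\cdot)$. Hence symmetry and (3), with $R=K\sqrt t$, give

$$
\int_{|x|\ge K\sqrt t}\phi\,S(t)f\ \le\ \varepsilon_f(K):=\int f\,\min\Big\{\phi,\ \frac{W(1,\cdot)}{K^2}\Big\}\qquad(t\ge1). \tag{6}
$$

By dominated convergence, $\varepsilon_f(K)\to0$ as $K\to\infty$.

### 2.3. The mass vanishes if $p\le1+2/d$

Suppose that $M_\infty>0$, and fix $K$ with $\varepsilon_{u_0}(K)\le M_\infty/2$. By (1), $u(t)\le S(t)u_0$. So (6) shows that, for every $t\ge1$, the set $Q_t=\Omega\cap B_{K\sqrt t}$ carries weighted mass at least $M_\infty/2$.

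For $t\ge e$, the formula for $h$ gives $\int_{Q_t}\phi\le\int_{Q_t}h\le Ct^{d/2}\log t$. By Hölder's inequality and $p-1\le 2/d\le1$,

$$
\Big(\frac{M_\infty}2\Big)^p\le\Big(\int_{Q_t}u(t)\phi\Big)^p\le D(t)\Big(\int_{Q_t}\phi\Big)^{p-1}\le C\,D(t)\,t\log t\qquad(t\ge e).
$$

Since $\int_e^\infty\frac{dt}{t\log t}=\infty$, this contradicts $D\in L^1(0,\infty)$. Hence $M_\infty=0$.

### 2.4. The mass does not vanish if $p>1+2/d$

Write $\|f\|_*=\int|f|(1+\phi)$. Then $\|u_0\|_*<\infty$, because $u_0$ is bounded and $\phi\ge1/2$ outside a bounded set.

By (H1), $k_t\le Ct^{-N/2}$. For $N=1$, the mean value theorem also gives $k_t(x,y)\le2y\|G_t'\|_\infty=Cy/t$. So in every dimension

$$
\|S(t)f\|_\infty\le Ct^{-d/2}\|f\|_*. \tag{7}
$$

Since $d(p-1)/2>1$, the bounded function $a(t):=\|S(t)u_0\|_\infty^{p-1}$ is integrable on $(0,\infty)$. By (5) and $u(t)\le S(t)u_0$, we have $M'=-D\ge-aM$ almost everywhere. Therefore

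$$
M_\infty\ge M(0)\exp\Big(-\int_0^\infty a(t)\,dt\Big)>0.
$$

This completes the proof of Theorem 1. ∎

## 3. Supplement: linear asymptotics

Let $E(t)$ equal $\sqrt t$, $\log t$ or $1$ according as $N=1$, $N=2$ or $N\ge3$, and put

$$
\rho_q(t)=t^{-\frac N2(1-\frac1q)}\,E(t)^{-1}.
$$

**Theorem 3** ([FS, Theorem 1.2]). *Under the hypotheses of Theorem 1, let $p>\min\{2,1+2/N\}$ and set $u_\infty=u_0-\int_0^\infty u(s)^p\,ds$. Then for every $1\le q\le\infty$,*

$$
\|u(t)-S(t)u_\infty\|_q=o(\rho_q(t))\qquad\text{as }t\to\infty.
$$

We use two elementary bounds. By (H1) and Young's inequality,

$$
\|S(t)\|_{L^r\to L^q}\le Ct^{-\frac N2(\frac1r-\frac1q)}\qquad(1\le r\le q\le\infty). \tag{8}
$$

By the normalization of $\phi$, there is $c>0$ such that, for all large $R$,

$$
\phi(x)\ge c\,E(R^2)\qquad\text{whenever }|x|\ge R. \tag{9}
$$

The next lemma deduces the extra decay $1/E(t)$ from the conservation law. This idea appears for $N=1$ in [FS, Remark 2.2], and for a planar nonlocal equation in [CEQW].

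**Lemma 4.** *There are constants $C,t_0$ such that $\|S(t)f\|_q\le C\rho_q(t)\|f\|_*$ for all $f$, all $t\ge t_0$ and all $1\le q\le\infty$.*

*Proof.* Use (7) inside $B_R$. Outside $B_R$, use (9) and $\int\phi\,S(t)|f|=\int|f|\phi$. This gives

$$
\|S(t)f\|_1\le C\big(R^Nt^{-d/2}+E(R^2)^{-1}\big)\|f\|_*.
$$

Take $R=t^{1/4}$ if $N=2$, and $R=t^{1/2}$ otherwise. This proves the case $q=1$. For general $q$, write $S(t)=S(t/2)S(t/2)$ and apply (8). ∎

*Proof of Theorem 3.* Put $g(s)=u(s)^p$, and let $a\in L^1(0,\infty)$ be as in §2.4. Then

$$
0\le g(s)\le a(s)\,S(s)u_0,\qquad\text{and hence}\qquad\|g(s)\|_*\le a(s)\|u_0\|_*. \tag{10}
$$

In particular, $\|u_\infty\|_*<\infty$. By (1), the error $w(t)=u(t)-S(t)u_\infty$ equals

$$
w(t)=\int_0^{t/2}\big[S(t)-S(t-s)\big]g(s)\,ds-\int_{t/2}^tS(t-s)g(s)\,ds+\int_{t/2}^\infty S(t)g(s)\,ds.
$$

Let $t$ be large and first take $q\ge2$. By (10), $S(t-s)g(s)\le a(s)S(t)u_0$. So Lemma 4 and (10) bound the $L^q$ norms of the last two integrands by $C\rho_q(t)a(s)$.

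For $s\le t/2$, write

$$
S(t)-S(t-s)=S(t/8)\,\big[S(3t/4)-S(3t/4-s)\big]\,S(t/8).
$$

The Dirichlet Laplacian is self-adjoint and nonpositive on $L^2$. By the spectral theorem, the middle factor has $L^2$ operator norm at most $\sup_{\lambda\ge0}s\lambda e^{-\lambda t/4}\le 4s/t$. Apply Lemma 4 with exponent $2$ to the right factor, and (8) with $r=2$ to the left factor. The first integrand then has $L^q$ norm at most $C(s/t)\rho_q(t)a(s)$. Thus, for $2\le q\le\infty$,

$$
\|w(t)\|_q\le C\rho_q(t)\int_0^\infty\min\{1,s/t\}\,a(s)\,ds=o(\rho_q(t)), \tag{11}
$$

by dominated convergence.

For $q=1$, note that $|w(t)|\le S(t)f$ with $f=u_0+|u_\infty|$. Fix $K\ge1$. Use the Cauchy–Schwarz inequality in $B_{K\sqrt t}$, and use (6) and (9) outside it. For large $t$,

$$
\|w(t)\|_1\le CK^{N/2}t^{N/4}\|w(t)\|_2+C\rho_1(t)\,\varepsilon_f(K),
$$

with $C$ independent of $K$. Since $t^{N/4}\rho_2(t)=\rho_1(t)$, estimate (11) gives

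$$
\limsup_{t\to\infty}\frac{\|w(t)\|_1}{\rho_1(t)}\le C\varepsilon_f(K).
$$

Letting $K\to\infty$ proves the case $q=1$. The range $1<q<2$ follows by Hölder interpolation. ∎
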